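\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SOD}{SOD}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\Db}{\mathsf{D}^\mathsf{b}(\Lambda\textrm{-}\mathrm{mod})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
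\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tSigma}{\widetilde{\Sigma}}

\title[Semiorthogonal decompositions for skew-gentle algebras]{Semiorthogonal decompositions for derived categories of graded skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the semiorthogonal decompositions of the perfect derived category of an arbitrary graded skew-gentle algebra, with no assumption on the ground field, the dimension or the global dimension. They correspond to good cuts of a marked surface in which every orbifold point is replaced by a boundary circle, taken up to squares of the Dehn twists about these circles. For finite-dimensional algebras, the classification persists over every connected commutative ring and, in the ungraded case, for the bounded derived category. This extends a theorem of Kop\v{r}iva and \v{S}\v{t}ov\'{\i}\v{c}ek on gentle algebras.
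\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Skew-gentle algebras, introduced in \cite{GP}, are obtained from gentle algebras by attaching idempotent loops. They include all gentle algebras as well as path algebras of types $D$ and $\widetilde D$. Derived categories of gentle algebras are modelled on marked surfaces \cite{HKK,OPS}. For skew-gentle algebras the surface acquires orbifold points of order two \cite{AB,LSV}, and the graded versions of these algebras describe partially wrapped Fukaya categories of orbifold surfaces \cite{AP,BSW}. In another model, due to Qiu, Zhang and Zhou \cite{QZZ}, each orbifold point is replaced by a boundary circle, called a \emph{binary}, and the square of the Dehn twist about it is declared trivial.

Kop\v{r}iva and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS} showed that, for a finite-dimensional gentle algebra over an algebraically closed field, semiorthogonal decompositions of the bounded derived category correspond to sequences of good cuts of the surface. Related work on gentle algebras treats recollements \cite{CJS}, exceptional sequences \cite{CS}, the Jordan--H\"older property \cite{HW}, thick subcategories \cite{Page} and derived decompositions \cite{HLZ}. In the presence of orbifold points, a classification is known in the hereditary types $D$ and $\widetilde D$, in terms of noncrossing partitions \cite{IT}. Planar models for the latter involve double points \cite{AR}, and Reading \cite{Rea} extended this combinatorics to general surfaces.

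\smallskip

In this paper, we treat all graded skew-gentle algebras. To such an algebra we attach a surface $\Sigma$ with binaries, and we write $\Cut(\Sigma)$ for the partially ordered set of its good cuts up to isotopy and squares of Dehn twists about the binaries. Our main result reads as follows:

\begin{theorem*}[Theorem \ref{TMain}]
Let $\Lambda$ be a graded skew-gentle algebra over any field, possibly of infinite dimension, and let $\Sigma$ be its marked surface. Let $\mcT$ be one of the following categories:
\begin{enumerate}[(i)]
\item the perfect derived category $\per\Lambda$;
\item $\Db$, if $\Lambda$ is finite-dimensional and concentrated in degree zero;
\item $\per\Lambda_A$, if $\Lambda$ is finite-dimensional and $\Lambda_A$ is the algebra with the same presentation over a connected commutative ring $A$.
\end{enumerate}
Then the poset of two-term semiorthogonal decompositions of $\mcT$ is isomorphic to $\Cut(\Sigma)$. Decompositions with $n$ non-zero terms correspond bijectively to chains $\Omega_1<\dots<\Omega_{n-1}$ of non-trivial elements of $\Cut(\Sigma)$.
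\end{theorem*}

The theorem of \cite{KS} is case (ii) for gentle algebras; our proof does not use it. The new geometric feature is that a cut may pass through an orbifold point, where it carries a sign, and may contain closed curves through such points. As a consequence, we show that the bounded derived category of a skew-gentle algebra has no phantom components (Corollary \ref{CPhantoms}).

The proof has two parts. Firstly, we give a geometric criterion for the vanishing of all morphisms between two complexes. We pass to a hereditary algebra as in \cite{BD} and then refine filtrations, in the spirit of \cite{CB89}. For arc objects over finite-dimensional algebras, a more precise intersection formula is proved in \cite{QZZ}, but we need arbitrary objects and algebras. Following an idea of \cite{KS}, we use the adjunctions of a decomposition to show that the approximations of the projectives are supported on arcs. Secondly, we separate the arcs of the two approximations by a cut, and we determine when two cuts give the same decomposition. No double cover is involved, so characteristic two needs no special treatment.

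\section{Preliminaries and conventions}
In this section, we fix our terminology for semiorthogonal decompositions and skew-gentle algebras, and we construct the geometric model. Throughout, $k$ is a field and $\Hom^*$ is the sum of the morphism spaces of all degrees.

\subsection{Semiorthogonal decompositions}\label{SSod}
A \emph{semiorthogonal decomposition} $\langle\mcC_1,\dots,\mcC_n\rangle$ of a triangulated category $\mcT$ consists of strictly full triangulated subcategories which generate $\mcT$ and satisfy $\Hom(\mcC_j,\mcC_i)=0$ for $i<j$. We write $\SOD(\mcT)$ for the set of two-term decompositions $\langle\mcL,\mcR\rangle$, ordered by inclusion of the first terms.

We use the following standard facts (cf.\ \cite[Subsection 1.1]{KS}). One has $\mcL=\mcR^\perp$ and $\mcR={}^\perp\mcL$. In particular, two decompositions with $\mcL\subseteq\mcL'$ and $\mcR\subseteq\mcR'$ are equal. Every object $Z$ has a functorial \emph{approximation triangle} $X\to Z\to Y\to X[1]$ with $X\in\mcR$ and $Y\in\mcL$. If $Z$ generates $\mcT$ as a thick subcategory, then $X$ and $Y$ generate $\mcR$ and $\mcL$ in the same sense. If $\mcT$ is idempotent complete, two semiorthogonal thick subcategories which generate $\mcT$ as a thick subcategory form a decomposition.

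\subsection{Skew-gentle algebras}
\begin{definition}\label{DAlgebra}
Let $Q$ be a finite $\Z$-graded quiver whose components are linearly oriented paths or oriented cycles, and let $h\mapsto\bar h$ be an involution of its vertices. Fixed vertices are called \emph{special}. The associated \emph{graded skew-gentle algebra} $\Lambda$, viewed as a category, has an object $P_h=P_{\bar h}$ for each pair $h\ne\bar h$ and two objects $P_h^+,P_h^-$ for each special $h$. A basis of $\Hom^*(P,P')$ consists of the identity, if $P=P'$, and of the non-trivial paths from a vertex underlying $P$ to a vertex underlying $P'$. Paths are composed as in $Q$, the composite being zero if they are not composable there.
\end{definition}

The algebra is finite-dimensional exactly when $Q$ has no cycles, and gentle when no vertex is special. For the equivalence with the presentation by idempotent loops, see \cite[Section 2]{BD} and \cite[Subsection 1.2]{QZZ}. We assume that $Q$ is non-empty and becomes connected when each $h$ is identified with $\bar h$. We regard $\Lambda$ as a dg algebra with zero differential.

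\subsection{The geometric model}
For each vertex $h$ take an oriented ideal hyperbolic triangle with one vertex marked $\circ$ and two marked $\bullet$. The side opposite to $\circ$ is its \emph{base}. For each arrow $h\to h'$, glue the triangle of $h'$ to the left of the triangle of $h$, as seen from their common $\circ$-vertex. Glue the base of $h$ to the base of $\bar h$, folding it in half if $h$ is special. All gluings respect orientations and match the points of tangency of the inscribed circles.

The result is a hyperbolic orbifold $S=\tS/G$, where $\tS$ is a convex union of Farey triangles. Its ideal vertices are called $\circ$-points and $\bullet$-points; those not on the boundary are \emph{punctures}. The $\circ$-punctures correspond to the cycles of $Q$. The \emph{orbifold points}, in $S$ or in $\tS$, are the midpoints of the special bases, and $G$ contains the half-turn about each of them. The bases cut $\tS$ into \emph{cells}, one around each $\circ$-point, and the adjacency graph of the cells is a tree.

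The \emph{marked surface} $\Sigma$ is the compact surface obtained from $S$ by truncating the ideal vertices and removing a small open disk around each orbifold point. The circles bounding these disks are the \emph{binaries}. Let $\partial_\circ\Sigma$ consist of the segments and circles created at the $\circ$-points and of one interval on each binary, disjoint from the folded base. Let $\partial_\bullet\Sigma$ be the closure of the rest of the boundary. We speak of $\circ$-intervals, $\circ$-circles, and so on. Left and right on the boundary are understood as seen when looking into the surface.

Let $\tSigma\to\Sigma$ be the covering induced by $\tS\to S$. A \emph{node} is a component of the preimage of $\partial_\circ\Sigma$. There is one node over each $\circ$-point of $\tS$. There are two over each orbifold point, one on either side of the base, and the half-turn exchanges them.

\begin{definition}
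A \emph{segment} $[p,q]$ is a pair of nodes over distinct points of $\tS$, together with the geodesic between these points. It is \emph{primitive} if its interior contains no orbifold point. A \emph{tagged arc} is a $G$-orbit of primitive segments, and an \emph{arc} is the underlying geodesic in $S$. The \emph{sign} of $[p,q]$ at $p$ is $-$ if $p$ lies over an orbifold point and the segment leaves it on the side of the base opposite to $p$. Otherwise the sign is $+$.
\end{definition}

Thus a tagged arc is an arc with a sign at each orbifold end. A segment starting at a $\circ$-point $m$ is either primitive or of the form $[m,sm]$ for a half-turn $s$, since no hyperbolic element of $G$ fixes $m$.

A \emph{curve} is an arc, a primitive closed geodesic avoiding the orbifold points, or a horocycle around a $\bullet$-puncture. Horocycles are taken so small that they meet no other curve under consideration. The \emph{lines} of a curve are the complete geodesics, or horocycles, over it in $\tS$.

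\section{Morphisms and approximations of projectives}
In this section, we associate finitely many curves to each complex and express the vanishing of morphisms in terms of them. We then construct the objects belonging to tagged arcs and show that approximations of projectives involve only arcs.

\subsection{Complexes and chords}\label{SChords}
A \emph{complex} over $\Lambda$ is a finite sum of shifted objects with a square-zero endomorphism of degree one; morphisms are taken up to homotopy. It is \emph{one-sided} if the differential is strictly triangular for some ordering of the summands. One-sided complexes form a full triangulated subcategory of $\per\Lambda$ with idempotent completion $\per\Lambda$. Hence $Z\oplus Z[1]$ is isomorphic to a one-sided complex for each $Z\in\per\Lambda$.

Let $H$ be the graded path category of $Q$. The assignment $P_h\mapsto h\oplus\bar h$, $P_h^\pm\mapsto h$ turns a complex $X$ into a complex $X_H$ over $H$. As $H$ is graded hereditary, a one-sided complex over $H$ is determined by its cohomology. It is therefore equivalent to a direct sum of shifts of objects $h$, called \emph{rays}, of shifts of cones of non-trivial paths, called \emph{bars}, and of a \emph{residual} summand. The latter is supported on the cycles of $Q$ and has finite-dimensional cohomology on which their arrows act invertibly. We consider only complexes $X$ for which $X_H$ has such a decomposition, and we denote the residual summand by $X^{\mathrm{res}}$.

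Rays and bars are called \emph{chords} and are drawn in a cell, up to the action of $G$. A bar joins two bases and has two orientations. A ray runs from a base to the $\circ$-point and back, so it is its own reverse. We order the oriented chords starting on the base $h$ from right to left: first the bars $h\to h'$ by increasing length, then the ray, then the bars $h'\to h$ by decreasing length.

Let $V_h(X)$ be the cohomology at $h$ of $X_H$ modulo non-trivial paths. Then $V_h=V_{\bar h}$ for $h\neq\bar h$, and $V_h=V_h^+\oplus V_h^-$ for special $h$. Each oriented chord of $X_H$ starting on $h$ contributes a basis vector to $V_h$. Conversely, a sum of shifted chords with such identifications and splittings is a complex over $\Lambda$, because its differential involves only non-trivial paths.

The space $\Hom^*$ from one chord to another has a basis indexed by those relative positions of the two chords in a cell in which
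\begin{enumerate}[(1)]
\item they coincide, or
\item they start on the same base and the second is to the left of the first, or
\item they have no common base and cross, or they are rays and the second is to the left of the first as seen from the $\circ$-point.
\end{enumerate}
This is standard for a linear quiver, and follows for a cycle by summing over the deck transformations of its universal cover. On the spaces $V_h$, a morphism of type (1) induces the identity, one of type (2) induces the matrix unit at the common base, and one of type (3) induces zero. Residual summands are orthogonal to bars on both sides. A non-zero residual summand on a cycle has non-zero morphisms to and from every ray of that cycle.

\subsection{Refinement of filtrations}
A \emph{word} of length $n\geq1$ is a sequence of $n$ oriented chords in which a chord ending on $h$ is followed by one starting on $\bar h$. Words of length zero are the vertices $h$, with $hc=c$ for $c$ starting on $h$. The reverse of a word $w$ is denoted by $\bar w$.

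A \emph{system} of length $n$ is a family of graded spaces $V_w$, indexed by the words of length $n$ and of finite total dimension, with identifications $V_w=V_{\bar w}$ for $w\ne\bar w$ and splittings $V_w=V_w^+\oplus V_w^-$ for $w=\bar w$. We suppress shifts that depend only on the words. A \emph{filtered system} has in addition a decreasing filtration on each $V_w$, indexed by the chords $c$ for which $wc$ is a word, whose subquotients $V_{wc}$ are given the structure of a system of length $n+1$. A complex yields a filtered system of length zero: $V_c$ is the multiplicity space of $c$ in $X_H$, and $V_c^-=0$ for a ray $c$.

For two filtered systems $V,W$ of length $n$, put $E_n=\bigoplus_w\Hom^*(V_w,W_w)$. Let $D_n\subseteq E_n$ consist of the maps respecting the identifications and splittings, and $F_n\subseteq E_n$ of those respecting the filtrations. Using the surjection $\gr\colon F_n\to E_{n+1}$, put
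\[ F_n^0=\ker(\gr),\qquad N_n=\gr^{-1}(D_{n+1}). \]
For two complexes, $N_0$ is the image of $\Hom^*(X_H,Y_H)\to E_0$, by (1)--(3).

With its identification or splitting and its filtrations, the space $V_w$ is a direct sum of \emph{strands} of the following kinds:
\begin{enumerate}[(a)]
\item for $w\neq\bar w$, a line in position $c$ of the filtration of $V_w$ and in position $d$ of that of $V_{\bar w}$; its \emph{type} is $(c,d)$;
\item for $w=\bar w$, a plane spanned by $v_\pm\in V_w^\pm$, with $b_c=v_+$ in position $c$ and $b_d=v_++v_-$ in position $d>c$; its type is $(c,d)$;
\item for $w=\bar w$, a line in $V_w^+$ or $V_w^-$ in position $c$; it is called \emph{signed}, and its type is $(c,c)$.
\end{enumerate}
This is Gabriel's theorem for quivers of types $A$ and $D$, applied in each degree.

A strand of $V_w$ of type $(c,d)$ and a strand of $W_w$ of type $(c',d')$, not both signed, are \emph{in conflict} if $c<c'$ and $d<d'$, or if $c>c'$ and $d>d'$. Two signed strands are in conflict if $c<c'$ and the signs agree, or if $c>c'$ and the signs differ.

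\begin{lemma}\label{LRefine}
The system of subquotients of a filtered system of length $n$ is canonically a filtered system of length $n+1$. For two filtered systems, the following statements hold:
\begin{enumerate}[(i)]
\item $\gr(D_n\cap F_n)$ becomes $N_{n+1}$ when the components indexed by mutually reverse words are interchanged.
\item $D_n\cap F_n^0=0$ and $D_n+F_n=E_n$ hold together if and only if no two strands are in conflict.
\end{enumerate}
Moreover, every filtered system of length $n+1$ arises in this way.
\end{lemma}
\begin{proof}
Choose a decomposition into strands. A strand of type $(c,d)$ contributes a line to $V_{wc}$, which we place in position $d$, and a line to $V_{\bar wd}$, which we place in position $c$. We identify the two lines, using $b_c\mapsto b_d$ in case (b). In case (c) there is only one line, and we keep its sign. Regarding the resulting filtration of each $V_u$ as a filtration of $V_{\bar u}$, we obtain a filtered system of length $n+1$.

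Claims (i) and (ii) can be checked on a pair of strands, of types $(c,d)$ and $(c',d')$. There are five cases.
\begin{itemize}
\item From (a) to (a): $D_n$ is the diagonal in $E_n=k^2$. The two coordinates are allowed in $F_n$ when $c\le c'$ and $d\le d'$, respectively.
\item From (b) to (b): $D_n$ consists of the maps
\[ b_c\mapsto\lambda b'_{c'},\qquad b_d\mapsto(\lambda-\mu)b'_{c'}+\mu b'_{d'}. \]
If $d\le c'$, then $F_n=E_n$, and $\gr$ is $\lambda-\mu$ for $d=c'$ and zero otherwise. If $d>c'$, then $D_n\cap F_n$ is the line $\lambda=\mu$ when $c\le c'$ and $d\le d'$, and zero otherwise.
\item From (c) to (b): $D_n$ is spanned by a map with image $kb'_{c'}$ or $k(b'_{d'}-b'_{c'})$. It lies in $F_n$ exactly when $c\le c'$.
\item From (b) to (c): $D_n$ is spanned by a map which is non-zero on $b_d$. It lies in $F_n$ exactly when $d\le c'$.
\item From (c) to (c): $D_n=E_n$ for equal signs, and $D_n=0$ otherwise.
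\end{itemize}
In each case, $\gr(D_n\cap F_n)$ consists of the maps which respect the new filtrations and, on their subquotients, the new identifications and signs. This is (i). Moreover, $D_n\cap F_n^0\neq0$ exactly for the conflicts with $c<c'$. Comparing $\dim D_n/(D_n\cap F_n)$ with the number of matrix entries forbidden in $F_n$ shows that $D_n+F_n\ne E_n$ exactly for the conflicts with $c>c'$. This is (ii).

Applying (i) to the identity shows that the construction does not depend on the decomposition. Finally, given a filtered system of length $n+1$, bases of its subquotients prescribe a collection of strands. Splitting its filtrations identifies it with the system of subquotients of their direct sum.
\end{proof}

Starting from a complex $X$, we obtain spaces $V_w(X)$ for all words, with $\dim V_w=\sum_c\dim V_{wc}$. The number of words of length $n$ with $V_w\ne0$ is non-decreasing and bounded. So for large $n$ each such word has exactly one extension with non-zero space on either side. These words are thus the subwords of finitely many periodic bi-infinite words. If $w=\bar w$ is centred at a ray, then $V_w^-=0$ by induction, so $V_w$ has only signed strands. Hence the periodic words are symmetric about each of their rays.

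Since the cells form a tree, periodic words with this symmetry are exactly the \emph{itineraries} of curves. An itinerary lists the chords along a line, turning back whenever a $\circ$-point is reached.

For a curve $\gamma$ and large $n$, the spaces $V_w(X)$ along the itinerary of $\gamma$ are identified with one another, and we denote the resulting space by $U_\gamma(X)$. If $\gamma$ is closed, it has a homogeneous monodromy automorphism $t$. If $\gamma$ is an arc, the itinerary is symmetric about its two ends. Then $U_\gamma(X)$ has two splittings, given by idempotents $\varepsilon,\varepsilon'$, and the splitting at a $\circ$-point has no minus part. We call such data a \emph{$\gamma$-module}. For $U=U_\gamma(X)$ and $U'=U_\gamma(Y)$, define $\delta_\gamma(X,Y)$ in the two cases as
\begin{align*}
\Hom^*(U,U')&\to\Hom^*(U,U'), & f&\mapsto f-tft^{-1},\\
\Hom^*_{\varepsilon}(U,U')\oplus\Hom^*_{\varepsilon'}(U,U')&\to\Hom^*(U,U'), & (f,f')&\mapsto f-f'.
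\end{align*}
Here the subscripts indicate maps commuting with the idempotent, and Koszul signs are understood. Eliminating the identifications along the itineraries gives, for large $n$,
\begin{equation}\label{ETerminal}
D_n\cap N_n\cong\bigoplus_\gamma\ker\delta_\gamma,\qquad E_n/(D_n+N_n)\cong\bigoplus_\gamma\coker\delta_\gamma.
\end{equation}

\subsection{A vanishing criterion}
The \emph{lines of $X$} are the lines of the curves $\gamma$ with $U_\gamma(X)\ne0$. Let $[p,q]$ be a primitive segment over an arc $\gamma$. We say that $X$ \emph{leaves $p$ towards $q$} if the part of $U_\gamma(X)$ given by the sign of the segment at $p$ is non-zero.

\begin{proposition}\label{PHom}
Let $X$ and $Y$ be complexes.
\begin{enumerate}[(i)]
\item $\Hom^*(X,Y)=0$ if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item a line of $X$ can cross a line of $Y$ transversally only at an orbifold point;
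\item if $X$ leaves $p$ towards $q$ and $Y$ leaves $p$ towards $q'$, then $q'$ is not strictly to the left of the line from $p$ to $q$;
\item all maps $\delta_\gamma(X,Y)$ are bijective;
\item $\Hom^*(X^{\mathrm{res}},Y_H)=0=\Hom^*(X_H,Y^{\mathrm{res}})$.
\end{enumerate}
\item There is an embedding $\bigoplus_\gamma\coker\delta_\gamma(X,Y)\to\Hom^*(X,Y)$, natural in $X$ and $Y$.
\item If $X^{\mathrm{res}}=0=Y^{\mathrm{res}}$ and $U_\gamma(X)\cong U_\gamma(Y)$ for all $\gamma$, then $X\cong Y$.
\item If $\gamma$ has no end at a $\circ$-point, every $\gamma$-module is of the form $U_\gamma(T)$ for a complex $T$ which has no other curves and for which $T_H$ is a sum of bars.
\end{enumerate}
Parts (i) and (iv) also hold when all degrees are read modulo $2$.
\end{proposition}
\begin{proof}
Let $\Lambda^+$ and $H^+$ be the ideals of non-trivial paths. By Definition \ref{DAlgebra}, the morphism complexes form a short exact sequence
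\[ 0\to\hom_\Lambda\to\hom_H\oplus\hom_{\Lambda/\Lambda^+}\to\hom_{H/H^+}\to0. \]
Let $J$ be the kernel of $\Hom^*(X_H,Y_H)\to E_0$. Taking cohomology and ignoring a shift, we get exact sequences
\begin{gather*}
0\to E_0/(D_0+N_0)\to\Hom^*(X,Y)\to K\to0,\\
0\to J\to K\to D_0\cap N_0\to0.
\end{gather*}
Lemma \ref{LRefine}(i) gives, for each $n$, exact sequences
\begin{gather*}
0\to D_n\cap F_n^0\to D_n\cap N_n\to D_{n+1}\cap N_{n+1}\to0,\\
0\to E_{n+1}/(D_{n+1}+N_{n+1})\to E_n/(D_n+N_n)\to E_n/(D_n+F_n)\to0.
\end{gather*}
A morphism of complexes induces an element of each $D_n\cap N_n$, and composition with it preserves all the subspaces involved. The sequences are therefore natural, and (ii) follows from \eqref{ETerminal}.

The sequences and Lemma \ref{LRefine}(ii) also show that $\Hom^*(X,Y)=0$ if and only if $J=0$, no two strands of any length are in conflict, and (H3) holds. By Subsection \ref{SChords}, $J=0$ means that (H4) holds and that (H1) and (H2) hold for pairs of lines with no common base. It remains to match conflicts with the other pairs of lines.

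Two distinct lines through a common base follow a maximal common word $w$. They then continue with chords $c\ne c'$ at one end and $d\ne d'$ at the other. Every pair of strands with $c\neq c'$ and $d\ne d'$ comes from such a pair of lines. If the lines share a $\circ$-point, then $w$ is centred at a ray and both strands are signed. Otherwise, the lines cross exactly when $c<c'$, $d<d'$ or $c>c'$, $d>d'$. These inequalities persist when both pairs are put in increasing order, as is done in case (b). The crossing is at an orbifold point exactly when both lines are symmetric about the centre of $w$.

Unless both strands are signed, conflicts thus amount to violations of (H1). Suppose that both are signed and that one line is not symmetric about the centre of $w$. Then (H1) fails. A longer symmetric subword of that line carries a strand of kind (b), so signed strands of its type occur with both signs, and there is a conflict.

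Finally, suppose that both lines are symmetric about the centre of $w$. Then they share a $\circ$-point or an orbifold point, and $c<c'$ says that the half-line of $Y$ is to the left of the half-line of $X$, both being taken on the same side of the base in the orbifold case. Changing a sign replaces the half-line attached to a given node by the opposite one. So the conflicts given by the signs of the two curves are exactly the violations of (H2). This proves (i).

For (iii), lift the given isomorphisms through the surjections above to $\varphi\in D_0\cap N_0$. By descending induction, $\varphi$ is bijective on all spaces $V_w$, in particular on the multiplicity spaces of chords. Lift $\varphi$ to $X_H\to Y_H$ using only morphisms of types (1) and (2). The first part is an isomorphism. The second part is radical, since its components are non-isomorphisms between chords at least one of which is a bar, and bars have local endomorphism rings. So the lift is an isomorphism. Together with $\varphi$ it defines an element of $K$, which lifts to $f\colon X\to Y$. The cone $Z$ of $f$ has $Z_H\cong0$, and the first two sequences give $\Hom^*(Z,Z)=0$.

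For (iv), a $\gamma$-module defines a filtered system of any sufficiently large length. By Lemma \ref{LRefine} it comes from one of length zero, and splitting the filtrations of the latter yields $T$. The proofs of (i) and (iv) do not depend on the grading group.
\end{proof}

\subsection{String complexes}
The bases cut a segment $[p,q]$ into chords. We turn their direct sum into a complex over $\Lambda$, choosing the shifts successively along the segment. At an orbifold end, the basis vector receives the sign of the segment. At a crossing with a base, two basis vectors $b,b'$ meet, and we give them the same degree. If the base is not special, we identify them. If it is special, we choose a splitting of $kb\oplus kb'$ into two lines, subject to one condition: \emph{if the itinerary of the line, read from the crossing towards $b$, is lexicographically larger than the one read towards $b'$, then $b$ lies in neither of the two lines}, and symmetrically.

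We call the result a \emph{string complex} of $[p,q]$. It exists over every field, since we may take the lines spanned by $b'$ and $b+b'$. It is one-sided, because the differential only connects consecutive bases along the segment.

\begin{lemma}\label{LStrings}
For a primitive segment over $\gamma$, a string complex has $\gamma$ as its only curve, and $U_\gamma$ is one-dimensional with the signs of the segment. For a segment $[m,sm]$, the only curve is the arc $\gamma$ from $m$ to the centre of $s$, and $U_\gamma$ is the sum of the two one-dimensional $\gamma$-modules. In both cases the string complex is unique up to isomorphism and shift.
\end{lemma}
\begin{proof}
By induction on $n$, the sum of the spaces $V_w$ of length $n$ has a basis indexed by the original basis vectors, and the filtrations are spanned by basis vectors. Each vector belongs to the subword of the itinerary centred at its base, for even $n$, or at its chord, for odd $n$. Indeed, the vectors on a common base, respectively a common chord, span a sum of strands. The only case to consider is a pair $b,b'$ on a special base. Its splitting is passed on unchanged while the two itineraries agree. At their first difference, our condition says that the pair spans a strand of kind (b).

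The itinerary of an arc has no symmetries other than those generated by the reflections in its ends. This gives the description of $U_\gamma$, and uniqueness follows from Proposition \ref{PHom}(iii).
\end{proof}

We denote these objects by $X_{pq}$, or by $X_a$ for a tagged arc $a$. The objects $P_h$ and $P_h^\pm$ are of this form. Their lines join the $\circ$-points of adjacent cells.

\begin{lemma}\label{LTriangle}
Suppose that $|k|>2$. Let $[p,q]$ be primitive, and let $m\ne p,q$ be the node of a $\circ$-point. Then suitable shifts of $X_{mp}$, $X_{pq}$ and $X_{mq}$ are, in some order, the terms of a distinguished triangle.
\end{lemma}
\begin{proof}
Consider the tree of cells, with a leaf added for each $\circ$-point and with the orbifold points as midpoints of edges. The three segments give paths in this tree which form a possibly degenerate tripod. At each special base crossed by a leg, choose a splitting in which neither line contains $b$ or $b'$, and use it for both segments through that leg. This is possible as $|k|>2$.

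Suppose that the centre of the tripod is a cell. Order its three exits as $i<j<l$, following the arrows of $Q$ and counting the $\circ$-point last. Index the three complexes by the pairs of legs they use. The identity on the leg $i$ and the path from $j$ to $l$ define a chain map $X_{ij}\to X_{il}$; the path is omitted if $l$ is the $\circ$-point. Cancelling the identity in its cone leaves a string complex for the legs $j$ and $l$.

Otherwise one of the three nodes, say $r$, lies over an orbifold point on the path between the other two, say $u$ and $u'$. The segments $[r,u]$ and $[r,u']$ have opposite signs at $r$. Let $b,b'$ be the basis vectors of $X_{uu'}$ at this base, pointing to $u$ and $u'$. We may assume that the itinerary of $b$ is not the smaller one. Give $kb'$ the sign of $[r,u']$ and $k(b+b')$ the other sign. Then $X_{ru'}$ is a termwise split subcomplex of $X_{uu'}$ with quotient $X_{ru}$.
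\end{proof}

\begin{corollary}\label{CGenerate}
If any two nodes are joined by a chain of segments from a set $\mcA$ of tagged arcs, then the objects $X_a$, $a\in\mcA$, generate $\per\Lambda$ as a thick subcategory.
\end{corollary}
\begin{proof}
For $|k|>2$, induction along a chain starting at $m$ produces all $X_{mq}$, and so all objects of $\Lambda$. For $k=\mathbb F_2$, apply this over $\mathbb F_4$ and restrict scalars.
\end{proof}

\subsection{Approximations of projectives}
A finite set of tagged arcs is \emph{reduced} if it does not contain two taggings of the same arc which differ at both ends.

\begin{theorem}\label{TApprox}
Let $\langle\mcL,\mcR\rangle\in\SOD(\per\Lambda)$, and let
\[ X\to\Lambda\oplus\Lambda[1]\to Y\to X[1] \]
be the approximation triangle. Then all curves of $X$ are arcs, each $U_\gamma(X)$ is a sum of one-dimensional $\gamma$-modules, and the corresponding set of tagged arcs is reduced. The same holds for $Y$.
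\end{theorem}
\begin{proof}
Both $X$ and $Y$ are of the form $Z\oplus Z[1]$, so we may take them to be one-sided complexes. Every curve of $\Lambda$ has an end at a $\circ$-point, so all maps $\delta_\gamma(X,\Lambda)$ are surjective. By Proposition \ref{PHom}(ii), the map $\Hom^*(X,X)\to\Hom^*(X,\Lambda\oplus\Lambda[1])$ kills $\coker\delta_\gamma(X,X)$. But this map is bijective, as $\Hom^*(X,Y)=0$. Hence every $\delta_\gamma(X,X)$ is surjective.

Put $U=U_\gamma(X)$. If $\gamma$ is closed, $\delta_\gamma$ is a surjective endomorphism of a finite-dimensional space which kills the identity, so $U=0$. If $\gamma$ is an arc, the functional $f\mapsto\operatorname{tr}(f(\varepsilon\varepsilon'-\varepsilon'\varepsilon))$ vanishes on the image of $\delta_\gamma$. So $\varepsilon$ and $\varepsilon'$ commute, and $U$ is a sum of one-dimensional modules. A non-zero map between two summands whose signs differ at both ends would not lie in the image of $\delta_\gamma$. This proves the claim for $X$, and the argument for $Y$ is dual.
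\end{proof}

\section{Semiorthogonal decompositions in the geometric model}
In this section, we define good cuts and show that they classify the two-term decompositions of $\per\Lambda$. We then pass to bounded derived categories, to other coefficient rings, and to decompositions with more terms.

\subsection{Good cuts of a marked surface with binaries}
\begin{definition}[After \cite{KS}]
A \emph{cut} $\Omega$ is a decomposition $\Sigma=\Sigma_1\cup\Sigma_2$ into compact subsurfaces which meet along finitely many disjoint properly embedded \emph{dividing arcs}. Each dividing arc runs from the interior of $\partial_\circ\Sigma$ to the interior of $\partial_\bullet\Sigma$, with $\Sigma_1$ on its right and $\Sigma_2$ on its left. The components of $\Sigma_1$ and $\Sigma_2$ are the \emph{pieces}. The cut is \emph{good} if no piece is a disk meeting $\partial_\circ\Sigma$ in a single interval. It is \emph{trivial} if $\Sigma_1$ or $\Sigma_2$ is empty.

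An \emph{even twist} is a product of even powers of the Dehn twists about the binaries. We write $\Cut(\Sigma)$ for the set of good cuts up to even twists and isotopies preserving $\partial_\circ\Sigma$. We put $\Omega\le\Omega'$ if there are representatives with $\Sigma_1\subseteq\Sigma'_1$.
\end{definition}

By the orientation condition, each $\circ$-interval and each $\bullet$-interval contains at most one end of a dividing arc, and the $\circ$-circles and $\bullet$-circles contain none. So a binary is either \emph{untouched} or meets exactly two ends. In $S$, the dividing arcs therefore join up to disjoint simple curves. Each of them runs from a $\circ$-point to the boundary, or is closed and passes through an orbifold point.

\begin{remark}
Without binaries and $\circ$-punctures, these are the good cuts of \cite{KS}. The requirement there that the ends of a dividing arc be non-adjacent should be read as excluding only arcs parallel to the boundary segment between adjacent ends.
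\end{remark}

\begin{example}
For $\Lambda$ of type $D_4$, the surface $\Sigma$ is an annulus bounded by a binary and by a circle with three $\circ$-intervals. There are $20$ good cuts which do not touch the binary. The others form $15$ free orbits of the Dehn twist, and so give $30$ elements of $\Cut(\Sigma)$. The total of $50$ is the number of noncrossing partitions of type $D_4$.
\end{example}

The \emph{rank} of a subsurface $N$ bounded by dividing arcs is $\rk N=-\chi(N,N\cap\partial_\circ\Sigma)$, that is, the number of its $\circ$-intervals minus $\chi(N)$. It is additive under cutting along dividing arcs, and $\rk\Sigma$ is the number of objects of $\Lambda$. A connected $N$ has non-negative rank, with equality only for a disk with one $\circ$-interval.

\begin{lemma}\label{LOrder}
If $\Omega\le\Omega'$, then $\rk\Sigma_1\le\rk\Sigma_1'$, with equality only if $\Omega=\Omega'$ in $\Cut(\Sigma)$. In particular, $\le$ is a partial order.
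\end{lemma}
\begin{proof}
Shrink $\Sigma_1\subseteq\Sigma_1'$ so that the two sets of dividing arcs are disjoint. The region between them has rank $\rk\Sigma_1'-\rk\Sigma_1\geq0$. If this is zero, each of its components is a disk with one $\circ$-interval, and so is adjacent to at most one dividing arc of each cut. As both cuts are good, it is adjacent to exactly one of each. These strips give an isotopy between the cuts.
\end{proof}

A tagged arc represented by $[p,q]$ is \emph{carried} by $N\subseteq\Sigma$ if $p$ and $q$ meet the same component of the preimage of $N$ in $\tSigma$. For a good cut $\Omega$, let $\mcL_\Omega$ and $\mcR_\Omega$ be the thick subcategories of $\per\Lambda$ generated by the $X_a$ with $a$ carried by $\Sigma_1$ and by $\Sigma_2$, respectively. An even twist has a lift to $\tSigma$ fixing all nodes, so these subcategories depend only on the class of $\Omega$.

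Let $[p,q]$ be primitive, and take a simple path from $p$ to $q$ through the interior of $\tSigma$. Regard it as a path in $\tS$, and extend it by repeated half-turns about its orbifold ends. The resulting \emph{long path} has the same ideal endpoints as the line through $[p,q]$. It passes once through each orbifold point of this line and through no other orbifold point.

\begin{proposition}\label{PSemiorthogonal}
For a good cut $\Omega$, we have $\Hom^*(\mcR_\Omega,\mcL_\Omega)=0$.
\end{proposition}
\begin{proof}
We check the conditions of Proposition \ref{PHom} for two string complexes; (H4) is void. Represent arbitrary lifts of the two tagged arcs by paths $\rho_0$ over $\Sigma_2$ and $\lambda_0$ over $\Sigma_1$, avoiding the dividing arcs. Their long paths $\rho$ and $\lambda$ meet only at orbifold points common to the two lines. If the lines cross, their endpoints are linked and the long paths meet. This gives (H1).

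Suppose that both paths start at the same node and that the lines differ. This node contains the start of a dividing arc, so $\rho_0$ leaves it to the left of $\lambda_0$. At an orbifold point with half-turn $s$, the four branches come in the counterclockwise order $\lambda_0,\rho_0,s\lambda_0,s\rho_0$. The long paths do not meet again, so their ideal endpoints come in the same order. This gives (H2).

For (H3), suppose that the two segments have the same underlying geodesic. We must show that their nodes agree at exactly one end. The paths $\lambda_0$ and $\rho_0$ bound a disk $\Delta$. At an orbifold end with half-turn $s$, the paths $\lambda_0$ and $s\lambda_0$ have no other common point. Otherwise they would contain a loop separating the two halves of $\rho$, both of which are unbounded. The same holds for $\rho_0$ and $s\rho_0$. So the boundaries of $\Delta$ and $s\Delta$ meet only at this end, and neither disk contains the other, since $s^2=1$. The corner of $\Delta$ therefore lies between two adjacent branches.

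Now the corner of $\Delta$ runs counterclockwise from $\lambda_0$ to $\rho_0$ at one end, and from $\rho_0$ to $\lambda_0$ at the other. At the first end it contains the start of a dividing arc, so the nodes agree. At the second it contains the end of a dividing arc on a $\bullet$-interval, so the nodes differ.
\end{proof}

\subsection{Spines and hulls}
We now relate subsurfaces to sets of tagged arcs. The first lemma is a version of a familiar fact about cone surfaces.

\begin{lemma}\label{LStraighten}
Let $K$ be a finite system of simple paths in $S$ with ends at $\circ$-points or orbifold points, whose interiors are disjoint and avoid the orbifold points. Suppose that no path bounds an unpunctured monogon with at most one orbifold point inside, and that no two paths bound an unpunctured bigon with no orbifold point inside. Then an isotopy of $S$ fixing the orbifold points carries $K$ to a system of distinct arcs.
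\end{lemma}
\begin{proof}
Let $S'$ be $S$ without its orbifold points. The metric completion of its universal cover is a $\mathrm{CAT}(-1)$ space. So each path has a unique tight representative, which is a chain of arcs making an angle of at least $\pi$ around each intermediate orbifold point. Lifts of paths of $K$ do not have linked endpoints. An angle greater than the cone angle $\pi$ would link a lift with its translate under the loop around that point. Hence all angles equal $\pi$, and the chain runs back and forth along one arc $\gamma$.

Suppose that it turns back at least once. If $\gamma$ has an end at a $\circ$-point, the path is homotopic to a loop around the other end. Otherwise, lift the path to the cover of $S'$ given by the group generated by the loops around the two ends of $\gamma$. This cover is a pair of pants, in which an essential simple path is determined by its ends. As our path is not homotopic to $\gamma$, it is again homotopic to a loop around one orbifold point. Being simple, it bounds an excluded monogon.

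So each path is homotopic in $S'$ to an arc. These arcs are simple and disjoint since their lifts are unlinked, and distinct since there are no bigons. Homotopic systems of this kind are ambient isotopic \cite[Subsection 1.2.7 and Lemma 2.9]{FM}.
\end{proof}

The \emph{drawing} of a finite set $\mcA$ of tagged arcs is the following subset of $\Sigma$. Away from the binaries it is the union of the underlying arcs. For an orbifold point $x$ of $S$, fix a node $p$ over it. Each end of a tagged arc at $x$ has a unique lift starting at $p$; let $\Theta$ be the set of initial directions of these lifts. If $\Theta$ lies in an open half-circle, we join the ends to the $\circ$-interval of the binary by disjoint paths, in such a way that these lifts end on $p$. Otherwise we add a collar of the binary to the drawing. The joining paths are unique up to full turns in $\tSigma$, so the drawing is well defined up to isotopy and even twists. It carries every element of $\mcA$.

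Enlarge the drawing by each $\circ$-circle it meets and, on each $\circ$-interval it meets, by the part to the right of its leftmost point. Take a thin regular neighbourhood, and add all components of its complement that carry no tagged arc. The result is the \emph{first hull} $\mathsf H_1(\mcA)$. The \emph{second hull} $\mathsf H_2(\mcA)$ is defined with left and right interchanged. The frontier of $\mathsf H_1(\mcA)$ consists of closed curves and of paths from $\partial_\circ\Sigma$ to $\partial_\bullet\Sigma$ which have the hull on their right. Every component of a hull, and of its complement, carries a tagged arc.

\begin{lemma}\label{LSpine}
For a good cut and $i\in\{1,2\}$, there is a reduced set $\mcA_i$ of $\rk\Sigma_i$ tagged arcs carried by $\Sigma_i$, called a \emph{spine}, such that:
\begin{enumerate}[(i)]
\item any two nodes meeting the same component of the preimage of $\Sigma_i$ are joined by a chain of segments from $\mcA_i$;
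\item $\mathsf H_i(\mcA_i)=\Sigma_i$ up to isotopy and even twists.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a piece, and let $\bar N$ be its image in $S$ with the $\circ$-points added. If $\bar N$ contains a $\circ$-point, let $b$ be one. Otherwise $\bar N$ is bounded by closed curves of the cut. They cannot all bound unpunctured disks on the side away from $\bar N$, because $S$ has a $\circ$-point. In this case let $b$ be an orbifold point on a curve which does not.

Choose disjoint simple loops at $b$ onto which the underlying surface of $\bar N$ retracts, avoiding its other $\circ$-points and orbifold points. Join $b$ to each of those points by a further disjoint path. This gives a system $K_N$ such that $N$ retracts onto the union of $K_N$, $N\cap\partial_\circ\Sigma$ and the untouched binaries in $N$.

We claim that Lemma \ref{LStraighten} applies to the union of the systems $K_N$ over the pieces of $\Sigma_i$. An excluded monogon or bigon $\Delta$ would be bounded by loops at one point $b$. These loops belong to a free basis of $\pi_1(\bar N)$, so a curve of the cut meets the interior of $\Delta$. It cannot leave $\Delta$, since at an orbifold point $b$ its two branches lie in the same corner of $K_N$. So it is closed and bounds a disk in $\Delta$. If it passes through $b$, this disk lies on the side away from $\bar N$, contrary to the choice of $b$. Otherwise it passes only through the orbifold point inside $\Delta$, and the disk is a piece with one $\circ$-interval. This is impossible for a good cut, and the claim follows.

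Let $\mcA_i$ consist of the tagged arcs represented by these paths, with both signs at each untouched binary. The underlying arcs of distinct paths are distinct, so $\mcA_i$ is reduced. An Euler characteristic count shows that $N$ contributes $\rk N>0$ tagged arcs. Lifting the retraction gives (i).

At a touched binary, the lifts ending on a given node are consecutive and contain one from each pair exchanged by the half-turn. After straightening, their directions thus lie in an open half-circle. Up to isotopy and even twists, the drawing of $\mcA_i$ is therefore the union of the systems $K_N$ and the collars of the untouched binaries. The complement of its thin neighbourhood consists of copies of the pieces of the other part, which carry tagged arcs, and of disks and annuli along the components of $\partial_\bullet\Sigma$ contained in $\Sigma_i$, which do not. This gives (ii).
\end{proof}

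\begin{lemma}\label{LSeparate}
Let $\mcA_1,\mcA_2$ be reduced sets with $\Hom^*(X_b,X_a)=0$ for all $a\in\mcA_1$ and $b\in\mcA_2$. Then the drawings can be chosen so that $\mathsf H_1(\mcA_1)$ and $\mathsf H_2(\mcA_2)$ are disjoint.
\end{lemma}
\begin{proof}
If an arc occurs in both sets, then by (H3) the two taggings differ at exactly one end. As the sets are reduced, each contains only one tagging of this arc. By (H1), the arc is simple and crosses no arc of either set. Push its copy in $\mcA_2$ slightly to the left, as seen from the end at which the signs agree. By (H1), the two families now meet only at their ends.

By (H2), the ends from $\mcA_2$ lie to the left of those from $\mcA_1$ at each $\circ$-point of $\tS$. In particular, the families do not both end at a $\circ$-puncture. Suppose that both end at an orbifold point, with sets of directions $\Theta_1$ and $\Theta_2$ for the same node. The counterclockwise angle from any element of $\Theta_1$ to any element of $\Theta_2$ lies strictly between $0$ and $\pi$. For distinct lines this is (H2). For a pushed arc, the angle is slightly more than $0$ at one end and slightly less than $\pi$ at the other. Hence $\Theta_1\cup\Theta_2$ lies in an open half-circle in which $\Theta_1$ comes first, and we can join all the ends to the $\circ$-interval simultaneously.

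The two drawings are now disjoint, with the second to the left of the first on each $\circ$-interval. So their thin neighbourhoods are disjoint. Each component of the second neighbourhood carries a tagged arc, so it misses the regions added to form $\mathsf H_1(\mcA_1)$. Likewise each component of $\mathsf H_1(\mcA_1)$ misses the regions added to form $\mathsf H_2(\mcA_2)$.
\end{proof}

\subsection{Good cuts and semiorthogonal decompositions}
\begin{theorem}\label{TPer}
For every graded skew-gentle algebra $\Lambda$, the assignment $\Omega\mapsto\langle\mcL_\Omega,\mcR_\Omega\rangle$ is an isomorphism of posets $\Cut(\Sigma)\to\SOD(\per\Lambda)$.
\end{theorem}
\begin{proof}
\emph{The map is well defined.} Semiorthogonality is Proposition \ref{PSemiorthogonal}. Two adjacent lifted pieces meet the node at which their common dividing arc starts. By Lemma \ref{LSpine}(i), the two spines together thus connect all nodes, and Corollary \ref{CGenerate} applies.

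\emph{It is an embedding of posets.} It preserves the order by definition. If $\mcL_\Omega\subseteq\mcL_{\Omega'}$, then Lemma \ref{LSeparate} applies to spines of $\Sigma_1$ and $\Sigma_2'$. By Lemma \ref{LSpine}(ii), the cuts have representatives with $\Sigma_1\cap\Sigma_2'=\emptyset$, so $\Omega\le\Omega'$. Injectivity follows from Lemma \ref{LOrder}.

\emph{It is surjective.} Given $\langle\mcL,\mcR\rangle$, take $X\in\mcR$ and $Y\in\mcL$ as in Theorem \ref{TApprox}, with reduced sets of tagged arcs $\mcA_2$ and $\mcA_1$, respectively. Conditions (H1)--(H3) for $(X,Y)$ imply the same conditions for the corresponding string complexes. So Lemma \ref{LSeparate} applies. Put $\Sigma_1=\mathsf H_1(\mcA_1)$, and let $\Sigma_2$ be the closure of its complement. Then $\Sigma_i$ carries $\mcA_i$, and every component of either part carries a tagged arc. We have a good cut provided that the frontier contains no closed curve.

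Suppose that $c$ is such a curve. It does not bound a disk containing at most one orbifold point or puncture, since such a disk carries no tagged arc. Hence $c$ represents a hyperbolic element of $G$. Let $\ell$ be its axis, and let $\gamma$ be the curve with line $\ell$. The lifts of $c$ avoid long paths for all elements of $\mcA_1\cup\mcA_2$. So no line of $\gamma$ crosses a line of $X$ or $Y$, even at an orbifold point.

Read degrees modulo $2$, and choose a non-zero $\gamma$-module $U$ as follows. If $\gamma$ is closed, take $U=k\oplus k[1]$, which has automorphisms of both parities. Otherwise $\gamma$ is an arc between orbifold points. In that case take a plane over a finite extension of $k$ with more than two elements, with the two splittings given by four distinct lines. Then $\delta_\gamma$ is bijective from each one-dimensional $\gamma$-module to $U$.

Let $T$ be the complex given by Proposition \ref{PHom}(iv). By part (i) of that proposition, $\Hom^*(X,T)=0=\Hom^*(Y,T)$, and so $\Hom^*(\Lambda,T)=0$. However, the lines of $\Lambda$ cut $\tS$ into regions around the $\bullet$-points, whose stabilizers contain no hyperbolic element. So $\ell$ crosses a line of $\Lambda$. This violates (H1) if the crossing is not at an orbifold point. If it is, it violates (H2), because $\Lambda$ has both signs there. This contradiction shows that we have a good cut $\Omega$.

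Let $a$ be carried by $\Sigma_1$. By Proposition \ref{PSemiorthogonal}, the pair $(X,X_a)$ satisfies (H1)--(H3). To check (H4), suppose that $X^{\mathrm{res}}$ is non-zero on a cycle $v$. Then $Y_H$ has no ray on $v$, by (H4) for $(X,Y)$. The cohomology of $\Lambda_H$ on $v$ is infinite-dimensional, so $X_H$ has a ray on $v$. The $\circ$-circle of $v$ therefore lies in $\Sigma_2$, and $X_a$ has no ray on $v$. Thus (H4) holds, and $X\in{}^\perp\mcL_\Omega=\mcR_\Omega$. Dually, $Y\in\mcL_\Omega$. Since $X$ and $Y$ generate $\mcR$ and $\mcL$, we conclude that $\langle\mcL,\mcR\rangle=\langle\mcL_\Omega,\mcR_\Omega\rangle$.
\end{proof}

\begin{corollary}\label{CRotate}
There is a bijection $\Omega\mapsto\Omega^\dagger$ of $\Cut(\Sigma)$ with $\mcR_{\Omega^\dagger}=\mcL_\Omega$. In particular, a subcategory of $\per\Lambda$ is left admissible if and only if it is right admissible.
\end{corollary}
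\begin{proof}
Let $\phi$ be the homeomorphism, supported near $\partial\Sigma$, which slides each $\circ$-interval and each $\bullet$-interval onto its left neighbour. Put $\Sigma_2^\dagger=\phi(\Sigma_1)$ and $\Sigma^\dagger_1=\phi(\Sigma_2)$. This is again a good cut, and the construction is invertible. Read leftwards, a maximal boundary segment of $\Sigma_1$ begins in a $\bullet$-interval and ends in a $\circ$-interval, so it meets the same $\circ$-intervals as its image. The same holds in $\tSigma$. Hence $\Sigma_1$ and $\Sigma_2^\dagger$ carry the same tagged arcs.
\end{proof}

\subsection{Bounded derived categories and change of coefficients}
The next result is an instance of the duality between perfect and bounded complexes, cf.\ \cite{KuSh}, combined with Corollary \ref{CRotate}. We use the following theorem from \cite[Section 2]{Chen}. If $\Lambda$ is a finite-dimensional algebra and $F$ is a $k$-linear covariant cohomological functor on $\Db$ such that $\bigoplus_nF(M[n])$ is finite-dimensional for all $M$, then $F\cong\Hom(P,-)$ for a perfect complex $P$.

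\begin{theorem}\label{TDb}
Let $\Lambda$ be a finite-dimensional skew-gentle algebra concentrated in degree zero. Intersection with $\per\Lambda$ is an isomorphism of posets $\SOD(\Db)\to\SOD(\per\Lambda)$.
\end{theorem}
\begin{proof}
Orthogonals are taken in $\Db$. Let $\langle\mcL,\mcR\rangle\in\SOD(\per\Lambda)$. In the unbounded derived category, each $M\in\Db$ fits into a triangle $M'\to M\to M''\to M'[1]$, where $M'$ lies in the localizing subcategory generated by $\mcL$ and $\Hom^*(\mcL,M'')=0$. The space $\Hom^*(P,M')$ is finite-dimensional for $P\in\mcL$ and zero for $P\in\mcR$. So it is finite-dimensional for $P=\Lambda$, and we get $M'\in\mcR^\perp$ and $M''\in\mcL^\perp$. If $M\in\mcR^\perp$, then $M''=0$, so $\Hom^*(M,\mcL^\perp)=0$. Thus $\langle\mcL^\perp,\mcR^\perp\rangle$ is a decomposition of $\Db$.

Conversely, let $\langle\mcC_1,\mcC_2\rangle$ be a decomposition of $\Db$, with projection $\pi$ onto $\mcC_1$. Then $H^0\pi\cong\Hom(P,-)$ for a perfect $P\in{}^\perp\mcC_2$. The natural map $H^0\to H^0\pi$ comes from a morphism $P\to\Lambda$. It is bijective on $\mcC_1$, so the cone $P'$ of this morphism lies in ${}^\perp\mcC_1=\mcC_2$. Hence $P'$ and $P$ generate a decomposition $\langle\mcL,\mcR\rangle$ of $\per\Lambda$ with $\mcC_1\subseteq\mcL^\perp$ and $\mcC_2\subseteq\mcR^\perp$, and these inclusions are equalities.

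The decompositions of $\Db$ are therefore the pairs $\langle\mcL_\Omega^\perp,\mcR_\Omega^\perp\rangle$. Such a pair meets $\per\Lambda$ in $\langle\mcL_{\Omega^\dagger},\mcR_{\Omega^\dagger}\rangle$, so intersection is a bijection by Corollary \ref{CRotate}. On both sides, the order is reverse inclusion of the subcategories $\mcL_\Omega$.
\end{proof}

Definition \ref{DAlgebra} makes sense over any commutative ring $A$, and we denote the resulting algebra by $\Lambda_A$. We call $A$ \emph{connected} if its spectrum is non-empty and connected. For related results, see \cite{CB23} on exceptional sequences of quivers over rings and \cite{BOR} on decompositions in families.

\begin{theorem}\label{TRings}
If $Q$ has no cycles and $A$ is connected, then $\SOD(\per\Lambda_A)\cong\Cut(\Sigma)$ as posets.
\end{theorem}
\begin{proof}
For $X,Y\in\per\Lambda_A$, the complex $\RHom(X,Y)$ is perfect over $A$ and commutes with base change. The set of primes at whose residue field it vanishes is open, and the complex is zero if this set is the whole spectrum.

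String complexes can be defined over $\Z$ by using the splittings spanned by $b'$ and $b+b'$. For a good cut $\Omega$, let $G_i^\Omega$ be the sum of the string complexes of a spine of $\Sigma_i$. Over any field, $G_1^\Omega$ and $G_2^\Omega$ generate $\mcL_\Omega$ and $\mcR_\Omega$, by the first step in the proof of Theorem \ref{TPer}. Hence $\RHom(G_2^\Omega,G_1^\Omega)=0$ over $\Z$. A dg $\Lambda_\Z$-module right orthogonal to both objects vanishes after derived base change to every prime field, so it is zero. Compact objects with zero right orthogonal generate all compact objects as a thick subcategory \cite{Nee}. So $G_1^\Omega$ and $G_2^\Omega$ generate a decomposition over $\Z$, and hence over $A$. By Theorem \ref{TPer} applied to the residue fields, $\RHom(G_2^{\Omega'},G_1^\Omega)$ vanishes over $A$ exactly when $\Omega\le\Omega'$. We thus have an embedding of posets.

Given any decomposition of $\per\Lambda_A$, let $X\to\Lambda_A\to Y\to X[1]$ be the approximation triangle. Over the residue field of a prime $\mathfrak p$, the objects $Y$ and $X$ generate a decomposition, and so determine a class $\Omega(\mathfrak p)$. We have $\Omega(\mathfrak p)=\Omega$ exactly when $\RHom(X,G_1^\Omega)$ and $\RHom(G_2^\Omega,Y)$ vanish at $\mathfrak p$. This condition is open, so $\Omega(\mathfrak p)$ is constant. For this constant value both complexes are zero, and the given decomposition is the one belonging to it.
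\end{proof}

\subsection{Semiorthogonal decompositions with multiple terms}
\begin{theorem}\label{TMain}
Let $\mcT$ be $\per\Lambda$ as in Theorem \ref{TPer}, $\Db$ as in Theorem \ref{TDb}, or $\per\Lambda_A$ as in Theorem \ref{TRings}. Then $\SOD(\mcT)\cong\Cut(\Sigma)$ as posets. The semiorthogonal decompositions of $\mcT$ with $n$ non-zero terms correspond bijectively to the chains $\Omega_1<\dots<\Omega_{n-1}$ of non-trivial elements of $\Cut(\Sigma)$.
\end{theorem}
\begin{proof}
The first claim combines the three theorems. A decomposition $\langle\mcC_1,\dots,\mcC_n\rangle$ gives the chain of two-term decompositions with $\mcL_i=\langle\mcC_1,\dots,\mcC_i\rangle$ and $\mcR_i=\langle\mcC_{i+1},\dots,\mcC_n\rangle$. The inverse construction is $\mcC_i=\mcL_i\cap\mcR_{i-1}$, where $\mcR_0=\mcL_n=\mcT$. The terms are non-zero exactly when $0\subsetneq\mcL_1\subsetneq\dots\subsetneq\mcL_{n-1}\subsetneq\mcT$.
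\end{proof}

\begin{corollary}\label{CPhantoms}
A semiorthogonal decomposition of $\mcT$ has at most $\rk\Sigma$ non-zero terms. If $\Lambda$ is finite-dimensional and concentrated in degree zero, then every non-zero term of a decomposition of $\per\Lambda$ or $\Db$ has a non-zero free Grothendieck group.
\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{LOrder}. The group $K_0(\per\Lambda)$ is free of rank $\rk\Sigma$ and is unchanged by field extensions. By Lemmas \ref{LTriangle} and \ref{LSpine}, it is generated by the $\rk\Sigma$ classes coming from the two spines of a good cut, so these form a basis. Hence $K_0(\mcL_\Omega)$ has rank $\rk\Sigma_1$. The Euler pairing between $K_0(\per\Lambda)$ and $K_0(\Db)$ is perfect, so $K_0(\mcR_\Omega^\perp)$ has the same rank. This rank is strictly monotone in $\Omega$ by Lemma \ref{LOrder}, and the claim follows from the additivity of $K_0$.
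\end{proof}

\end{document}
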